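\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Stage II in the Evolution of Binary BEC Mixtures:\\
Josephson Dynamics of a Chain of Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late stage of quantum spinodal decomposition has been attributed to the
Josephson effect between domains of the same condensate. We derive this
dynamics from the one-dimensional coupled nonlinear Schr\"odinger equations
for a cold chain of wide domains, with a proved error bound on the
exponentially long tunneling time. The number of domains is arbitrary, the
masses and couplings may be unequal, and the mixture need not be near the
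miscibility threshold. The charging energy of an in-phase junction is negative
and exponentially small. A regular in-phase array is therefore unstable, and we
obtain its time scale with the exact prefactor. Its fastest mode doubles the
period, saturates, and reverses. When the two mass densities are equal the
equations become the complex Volterra lattice. In that case we prove that, for
almost every initial chain, no domains merge on the tunneling time scale and
the pattern recurs.

\noindent PACS\#: 03.75.Mn; 03.75.Lm; 64.75.$-$g
\end{abstract}

\maketitle

\section{Introduction}

A binary mixture quenched into its unstable region first breaks up into domains
and then coarsens \cite{cahn}. Ao and Chui carried this picture over to
mixtures of Bose-Einstein condensates (BEC's) \cite{aochui}. In their stage I
the fastest unstable mode of the uniform mixture sets the size of the domains
(see also Ref.~\cite{timmermans}). This stage has since been followed in
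simulations and experiments \cite{kasamatsu,de}. For stage II they proposed
that like domains merge by Josephson tunneling through the other condensate.
They estimated the time from a pendulum model of a condensate in a fixed double
well, without deriving that model for the mixture.

Several parts of the late stage are now better known. Tunneling through domains
has been observed \cite{stamper}, and coarsening laws for strongly excited
gases have been found from simulations and scaling arguments
\cite{hofmann,fujimoto}. For equal masses and nearly equal couplings the
one-dimensional mixture reduces to the integrable Landau-Lifshitz equation,
whose solitons are known exactly \cite{kosevich} and have been realized
\cite{brochier}. A pair of walls of that equation was treated by collective
coordinates in Ref.~\cite{ghosh}. Closest to the present work, Bresolin
{\it et al.} \cite{bresolin} showed that a single domain in this limit is a
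mobile Josephson junction, and found numerically that the effect survives away
from the limit. For the full coupled equations, existence and stability have
been proved for one wall \cite{alama,cpp}. Stage II, however, involves several
domains, each of which is both a reservoir and a barrier. To our knowledge
their equations of motion have not been obtained.

In the present article we obtain these equations and prove that the condensates
follow them. They are the analogue for BEC mixtures of the known laws for
dissipative fronts \cite{carr}, bright soliton trains \cite{gerdjikov} and
relativistic kinks \cite{jendrej}. The new difficulty is that each domain
carries gapless sound, which moves the walls much faster than tunneling does.
We use local conservation laws to construct variables on which sound has no
first-order effect. Three ideas are borrowed: the control of radiation by the
excess energy, from vortex dynamics \cite{jerrard}; the correction of slow
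variables by small functionals of the radiation, from kink dynamics
\cite{jendrej}; and the subtraction of a phase jump from the momentum, from
dark solitons \cite{bethuel}.

The problem and the main result are formulated in Sec.~II. The proof occupies
Sec.~III, on the energy, and Sec.~IV, on the motion. In Sec.~V we find the time
scale of stage II and ask whether domains merge. The range of validity is
discussed in Sec.~VI, and Sec.~VII concludes.

\section{Formulation of Problem}

Consider two condensates on a ring of length $L$ at zero temperature,
\begin{equation}
 i\hbar\,\partial_t\psi_s=-\frac{\hbar^2}{2m_s}\psi_s''
 +\left(G_{ss}|\psi_s|^2+G_{12}|\psi_{s+1}|^2-\mu_s\right)\psi_s ,
 \qquad s=1,2 .
 \label{gp}
\end{equation}
Species indices are read modulo 2, and all $G$'s are positive. The pure phases
have densities $\rho_s=\mu_s/G_{ss}$ and equal pressures,
$G_{11}\rho_1^2=G_{22}\rho_2^2$. With $r=G_{12}/\sqrt{G_{11}G_{22}}$, their
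healing lengths and penetration depths \cite{ac} are
$\xi_s=\hbar/\sqrt{2m_s\mu_s}$ and $\Lambda_s=\xi_s/\sqrt{r-1}$. We assume
\begin{equation}
 0<r-1<2\min\left(\xi_1^2/\xi_2^2,\ \xi_2^2/\xi_1^2\right),
 \label{regime}
\end{equation}
which is $1<r<3$ for a symmetric mixture.

Put $\psi_s=\sqrt{\rho_s}\,u_s$ and use units in which
$\hbar=G_{ss}\rho_s^2=1$. We restore $\hbar$ in the final formulas. Then
\begin{equation}
 i\rho_s\partial_tu_s=\cF_s(u)\equiv-\xi_s^2u_s''+V_s u_s,\qquad
 V_s=|u_s|^2+r|u_{s+1}|^2-1,
 \label{nls}
\end{equation}
and the conserved energy is
\[
 \cE(u)=\int\Big[\sum_s\xi_s^2|u_s'|^2+\tfrac12(|u_1|^2+|u_2|^2-1)^2
 +(r-1)|u_1|^2|u_2|^2\Big]dx .
\]
We write $\|w\|^2=\int(|w|^2+|w'|^2)\,dx$.

The following facts about one wall are proved in Secs.~2 and 3 of
Ref.~\cite{alama}, whose setting covers ours in the variables $\xi_su_s$. On
the line there is a real static solution $U=(U_1,U_2)$ of least energy $\sigma$
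joining $(1,0)$ to $(0,1)$. Its components are positive and strictly monotone,
and they approach their limits exponentially. The second variation for real
perturbations,
\[
 B_+(p)=\int\Big[\sum_s\big(\xi_s^2p_s'^2+(V_s+2U_s^2)p_s^2\big)
 +4rU_1U_2p_1p_2\Big]dx ,
\]
is nonnegative. Zero is a simple isolated eigenvalue, with eigenfunction $U'$.

Fix a smooth even function $\zeta\ge0$, supported in $[-1,1]$, with
$\int\zeta=1$. Center the wall so that $\int\zeta(U_1^2-U_2^2)=0$, and define
the increasing profiles $F_1(x)=U_1(-x)$ and $F_2(x)=U_2(x)$. By
Eq.~\eqref{regime} we can fix $0<\delta\le1/5$ with
$(1+2\delta)/\Lambda_{s+1}<\sqrt2/\xi_s$ for both $s$. Then, for $x\ge0$,
\begin{equation}
 F_s(-x)=A_se^{-x/\Lambda_s}+O(e^{-2x/\Lambda_s}),\qquad
 1-F_s(x)=O(e^{-(1+2\delta)x/\Lambda_{s+1}}),
 \label{tails}
\end{equation}
with constants $A_s>0$, and likewise for derivatives. Indeed, $F_s(-x)$ is a
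positive decaying solution of $\xi_s^2y''=V_sy$, where $V_s\to r-1$
exponentially. This gives the leading term. Next, $y=1-F_s$ obeys
$\xi_s^2y''=F_s(1+F_s)y+O(e^{-2x/\Lambda_{s+1}})$, so it decays at every rate
below $\min(\sqrt2/\xi_s,2/\Lambda_{s+1})$. Inserting both estimates in $V_s$
gives the remainder in the first formula.

A chain has an even number $n\ge4$ of domains. Domain $j$ is the interval
$(X_{j-1},X_j)$. It holds species $j$ (mod 2), with phase $\theta_j$. Extending
by $X_{j+n}=X_j+L$ and $\theta_{j+n}=\theta_j$, we represent the chain by
\begin{equation}
 Q_s(x)=\sum_{j\equiv s\ ({\rm mod}\ 2)}e^{i\theta_j}F_s(x-X_{j-1})F_s(X_j-x).
 \label{chain}
\end{equation}
Domain $j$ is a barrier of width $d_j=X_j-X_{j-1}$ for the other species, whose
phase difference across it is $\phi_j=\theta_{j+1}-\theta_{j-1}$. Define
$\lambda_j=\Lambda_{j+1}$, $\nu_j=\rho_j\lambda_j$, and
\begin{equation}
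 E_j=K_je^{-d_j/\lambda_j},\qquad
 K_j=\frac{2\hbar^2\rho_{j+1}A_{j+1}^2}{m_{j+1}\Lambda_{j+1}},\qquad
 H=-\sum_{j=1}^nE_j\cos\phi_j .
 \label{EJ}
\end{equation}
In our units $K_j=4\xi_{j+1}^2A_{j+1}^2/\lambda_j$. We shall show that
$z=(d_j,\phi_j)_{j=1}^n$ obeys
\begin{equation}
 \begin{split}
 \hbar\rho_j\,\dot d_j&=E_{j-1}\sin\phi_{j-1}-E_{j+1}\sin\phi_{j+1},\\
 \hbar\nu_{j+1}\,\dot\phi_j&=E_{j-1}\cos\phi_{j-1}-E_{j+1}\cos\phi_{j+1}.
 \end{split}
 \label{lattice}
\end{equation}
These equations conserve $H$: the terms of $\dot H$ cancel in pairs, because
$\nu_{j+2}=\nu_j$. The precise statement is as follows.

\begin{theorem}
Assume Eq.~\eqref{regime}, and fix $n$ and $M>1$. There are constants $c,C>0$
such that the following holds for all small $\eps$. Let $Q^0$ be a chain, and
let $z^*(t)$ solve Eq.~\eqref{lattice} with the widths and phase differences of
$Q^0$ as initial values. Suppose that $\eps/M\le E_j\le M\eps$ along $z^*$ for
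all $j$ and $0\le t\le T$, where $T\le c\,\eps^{-1}\ln(1/\eps)$. Let $u$ be any
smooth solution of Eq.~\eqref{nls} with
$\|u(0)-Q^0\|\le\eps^{(1+\delta)/2}$. Then for $0\le t\le T$ there is a chain
$Q(t)$, with widths and phase differences $z(t)$, such that
\begin{equation}
 \|u(t)-Q(t)\|\le\eps^{1/2},\qquad
 |z(t)-z^*(t)|\le C\eps^{\delta}e^{C\eps t}\le C\eps^{\delta/2}.
 \label{main}
\end{equation}
\end{theorem}

Widths and phases change by order one in a time $1/\eps$, so the theorem covers
the nonlinear motion. Below we write $\ell=\ln(1/\eps)$. Constants, including
those in $O(\cdot)$, are independent of $\eps$ and $t$.

\section{Stage II: Energy of a Chain of Domains}

In this section and the next we assume $\eps/(2M)\le E_j\le2M\eps$, so that
$d_j=\lambda_j\ell+O(1)$. Let $Y_j$ be the midpoint of domain $j$. We call
$|x-Y_j|\le1$ its window, and put $\zeta_j=\zeta(x-Y_j)$. Within domain $j$ we
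denote the majority species by $a$ and the minority species by $b$, and write
\[
 \alpha=e^{-(x-X_{j-1})/\lambda_j},\qquad \beta=e^{-(X_j-x)/\lambda_j},\qquad
 \alpha\beta=e^{-d_j/\lambda_j}=O(\eps).
\]

We first evaluate the chain itself. Let $v$ be the pure phase,
$(v_a,v_b)=(e^{i\theta_j},0)$. Let $v+D_L$ and $v+D_R$ be the exact single
walls at $X_{j-1}$ and $X_j$, with the phases of their adjacent domains. By
Eq.~\eqref{tails}, on domain $j$ and with two derivatives,
\begin{equation}
 Q=v+D_L+D_R+O(\eps),\qquad D_L=O(\alpha),\quad D_R=O(\beta).
 \label{local}
\end{equation}
The majority components of $D_L$ and $D_R$ are $O(\alpha^{1+2\delta})$ and
$O(\beta^{1+2\delta})$. In the window, therefore,
\begin{equation}
 Q_a=e^{i\theta_j}+O(\eps^{1/2+\delta}),\qquad Q_b=b_0+O(\eps),\qquad
 b_0=A_b\left(e^{i\theta_{j-1}}\alpha+e^{i\theta_{j+1}}\beta\right).
 \label{window}
\end{equation}
Since $\cF$ vanishes at $v$, $v+D_L$ and $v+D_R$, we have everywhere
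\begin{equation}
 \cF(Q)=O(|D_L||D_R|+\eps)=O(\eps).
 \label{residual}
\end{equation}

On $[Y_j,Y_{j+1}]$ expand the energy about the exact wall $W$ at $X_j$, writing
$Q=W+h$. On the left half $h=D_L+O(\eps)$. Three terms belong to this side.
(i) The energy of $W$ lying beyond $Y_j$ is missing, which gives
$-\int_{-\infty}^{Y_j}2\xi_b^2A_b^2\beta^2/\lambda_j^2=-E_j/4$.
(ii) The term quadratic in $h$ gives
$\int_{Y_j}^{X_j}2\xi_b^2A_b^2\alpha^2/\lambda_j^2=E_j/4+O(\eps^2)$.
(iii) Since $\cF(W)=0$, the linear term is a boundary term. At $Y_j$ it is
$-2\xi_b^2\re(\overline{W_b'}\,h_b)\simeq-\frac12E_j\cos\phi_j$.
The majority components add $O(\eps^{1+2\delta})$ to these terms. All other
corrections, such as $\int\alpha^2\beta$, $\int\alpha^3$ and $\int\eps\alpha$
over the half domain, are $O(\eps^{3/2})$. Terms (i) and (ii) cancel, and each
midpoint is counted twice. Hence
\begin{equation}
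 \cE(Q)=n\sigma+H(z)+O(\eps^{1+\delta}).
 \label{energy}
\end{equation}

Now let $u$ be close to a chain. We define its wall positions and phases by
\begin{equation}
 \int\zeta(x-X_j)\left(|u_1|^2-|u_2|^2\right)dx=0,\qquad
 \theta_j=\arg\int\zeta_ju_a\,dx .
 \label{param}
\end{equation}
The wall is strictly monotone, so the implicit function theorem gives a locally
unique $X_j$, smooth in $u$. Write $u=Q+w$ with these parameters, and suppose
that
\begin{equation}
 \|w\|\le\eps^{1/2},
 \label{boot}
\end{equation}
which also gives $\sup|w|\le C\eps^{1/2}$. Let $\eta^2$ be the integral of
$|w|^2+|w'|^2$ over the windows alone. We claim that
\begin{equation}
 \eta^2+\ell^{-2}\|w\|^2\le C\left[\cE(u)-n\sigma-H(z)\right]+C'\eps^{1+\delta}.
 \label{coercive}
\end{equation}
The factor $\ell^{-2}$ is due to long sound waves. It is essential for Sec.~IV
that $\eta^2$ carries no such factor.

By Eqs.~\eqref{residual} and \eqref{boot}, $\cE(u)-\cE(Q)$ equals its part
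quadratic in $w$, up to $O(\ell^{1/2}\eps^{3/2})$. We split this quadratic form
between the windows and the intervals $\Omega$ that join them. In its
coefficients we replace $Q$ by $v$ on a window, and by the exact wall on
$\Omega$. This costs $O(\eps^{1/2}\|w\|^2)=O(\eps^{3/2})$. After removing the
constant phases of $v$ or of the wall, we write $w_s=p_s+iq_s$.

On a window the form is
\[
 \int\left[\xi_a^2|w_a'|^2+2p_a^2+\xi_b^2|w_b'|^2+(r-1)|w_b|^2\right]dx .
\]
By Eq.~\eqref{local}, $\im(e^{-i\theta_j}Q_a)=O(\eps)$, so Eq.~\eqref{param}
gives $\int\zeta_jq_a=O(\eps)$. By the Poincar\'e inequality the windows
together contribute at least $c\eta^2-C\eps^2$.

On $\Omega$, with the wall at the origin, the form is $B_+(p)$ restricted to
$\Omega$, plus $\sum_s\int_\Omega(\xi_s^2q_s'^2+V_sq_s^2)$. The functional
$l(p)=\int\zeta(U_1p_1-U_2p_2)$ does not vanish at $p=U'$. The spectral facts
of Sec.~II therefore give $B_+(p)+l(p)^2\ge c\|p\|^2$ on the whole line. By
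Eqs.~\eqref{param} and \eqref{boot}, $l(p)=O(\eps)$. Choose
$\chi^2+\tilde\chi^2=1$, with derivatives $O(1/\ell)$, such that $\chi$ is
supported inside $\Omega$ and equals one for $|x|\le c\ell$. On $\Omega$ we
have $B_+(p)=B_+(\chi p)+B_+(\tilde\chi p)+O(\ell^{-2}\|p\|^2_\Omega)$. The
whole-line bound applies to $\chi p$. On the support of $\tilde\chi$ the
potential matrix is uniformly positive, with eigenvalues near $2$ and $r-1$.
Thus the $p$ part is at least $c\|p\|_\Omega^2-C\eps^2$.

For the $q$ part fix a species and drop its index. Orient $\Omega=[x_-,x_+]$ so
that $U$ decreases, and set $\tilde U(x)=U(x)+U(2x_+-x)$. Then
$U\le\tilde U\le2U$, $\tilde U'(x_+)=0$ and $\tilde U'(x_-)=O(\eps^{1/2})$.
Also
\[
 V-\xi^2\tilde U''/\tilde U=[V(x)-V(2x_+-x)]\,U(2x_+-x)/\tilde U(x)
 =O(\eps^{1/2}).
\]
To see this, note that for $x\ge0$ the bracket is $O(e^{-x/\Lambda})$ and the
ratio is $O(e^{-2(x_+-x)/\Lambda})$, while for $x\le0$ the ratio is $O(\eps)$.
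An integration by parts now gives
\[
 \int_\Omega(\xi^2q'^2+Vq^2)\,dx=\mathcal D+O(\eps^{3/2}),\qquad
 \mathcal D=\xi^2\int_\Omega\tilde U^2\,[(q/\tilde U)']^2dx .
\]
The point $x_-$ is the edge of a window, so $|q(x_-)|\le C\eta$. Integrate
$(q/\tilde U)'$ from there, using the Schwarz inequality and
$\tilde U(x)\le2\tilde U(y)$ for $y\le x$. The result is
$|q|\le C\eta+C(\ell\mathcal D)^{1/2}$. Since $\tilde U'/\tilde U$ is bounded,
$\|q\|^2_\Omega\le C(\ell\eta^2+\ell^2\mathcal D)$. Adding all contributions
and using Eq.~\eqref{energy} proves Eq.~\eqref{coercive}.

\section{Stage II: Equations of Motion for Domains}

Let $u$ now solve Eq.~\eqref{nls}, on a time interval where the assumptions of
Sec.~III hold. Direct differentiation gives the conservation laws
$\rho_s\partial_t|u_s|^2+J_s'=0$ and $\partial_tg+\Pi'=0$, where
\begin{gather*}
 J_s=2\xi_s^2\im(\bar u_su_s'),\qquad g=\sum_s\rho_s\im(\bar u_su_s'),\\
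 \Pi=\sum_s\left[2\xi_s^2|u_s'|^2-\tfrac12\xi_s^2(|u_s|^2)''
 +\tfrac12|u_s|^4\right]+r|u_1|^2|u_2|^2 .
\end{gather*}
Differentiate Eq.~\eqref{param} in time and move one spatial derivative onto
$\zeta$. On each support $u$ is within $O(\eps^{1/2})$ of an exact static
solution, in the norm $\|\cdot\|$. Hence
\begin{equation}
 \dot X_j,\ \dot\theta_j=O(\eps^{1/2}).
 \label{rough}
\end{equation}
This bound is much larger than the velocities $O(\eps)$ that we seek, so better
variables are needed.

Let $\chi_j$ rise from 0 to 1 in window $j-1$ and fall back to 0 in window
$j+1$, with $\chi_j'=\zeta_{j-1}-\zeta_{j+1}$. In window $k$ the majority field
does not vanish. Let $\vartheta_k$ be its phase, on the branch near $\theta_k$.
With $u_j$ the field of species $j$, define
\begin{equation}
 N_j=\rho_j\int\chi_j|u_j|^2,\qquad
 \Phi_j=\int\zeta_{j+1}\vartheta_{j+1}-\int\zeta_{j-1}\vartheta_{j-1}
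 -\frac1{\rho_{j+1}}\int\chi_jg .
 \label{slow}
\end{equation}
By Eq.~\eqref{local} the momentum density of $Q$ is $O(\eps)$. With the
constants $c_j=2\int_0^\infty[F_j(x)^2+F_j(-x)^2-1]\,dx$ we therefore have
\begin{equation}
 N_j/\rho_j-c_j=d_j+O(\ell\eps^{1/2}),\qquad \Phi_j=\phi_j+O(\ell\eps^{1/2}).
 \label{close}
\end{equation}
The conservation laws give
\begin{equation}
 \dot N_j=I_{j-1}-I_{j+1}+O(\eps^{3/2}),\qquad
 \rho_{j+1}\dot\Phi_j=S_{j+1}-S_{j-1}+O(\eps^{3/2}),
 \label{balance}
\end{equation}
where, with $a$ and $b$ referring to domain $k$,
\[
 I_k=\int\zeta_kJ_b,\qquad
 S_k=\int\zeta_k\left(\Pi+\rho_a\partial_t\vartheta_k-\tfrac12\right).
\]
The errors in Eq.~\eqref{balance} come from the motion of the windows. They are
multiples of $\dot Y_k\int\zeta_k|u_b|^2$ and
$\dot Y_k\int\zeta_k(\rho_a\vartheta_k'-g)$. Both integrals are $O(\eps)$,
since
$\rho_a\vartheta_k'-g=\rho_a(1-|u_a|^2)\vartheta_k'-\rho_b\im(\bar u_bu_b')$.

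Put $P=|u_a|^2$. Equation \eqref{nls} gives the Bernoulli equation
$\rho_a\partial_t\vartheta_k=\xi_a^2\re(u_a''/u_a)-V_a$, and so the identity
\begin{equation}
\begin{split}
 \Pi+\rho_a\partial_t\vartheta_k-\tfrac12
 ={}&2\xi_a^2|u_a'|^2+\xi_a^2\re\!\left[(u_a'/u_a)^2\right]
 +\tfrac12\xi_a^2(\ln P-P+1)''+\tfrac12(P-1)^2\\
 &+r(P-1)|u_b|^2+\tfrac12|u_b|^4\\
 &+2\xi_b^2|u_b'|^2-\tfrac12\xi_b^2(|u_b|^2)'' .
\end{split}
\label{identity}
\end{equation}
The terms linear in the sound amplitude have canceled. Integrate against
$\zeta_k$, moving second derivatives onto $\zeta_k$. By Eq.~\eqref{window} the
first line gives $O(\eta^2+\eps^{1+2\delta})$, and the second gives
$O(\eps^{3/2})$. The third line and $J_b$ are quadratic forms in
$u_b=b_0+w_b+O(\eps)$. At $u_b=b_0$ they are independent of $x$, and equal
$-E_k\cos\phi_k/\lambda_k$ and $E_k\sin\phi_k$ respectively. Thus
\begin{equation}
\begin{split}
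 I_k&=E_k\sin\phi_k+\re\int\bar f_Iw_b+O(\eta^2+\eps^{1+\delta}),\\
 S_k&=-\frac{E_k}{\lambda_k}\cos\phi_k+\re\int\bar f_Sw_b
 +O(\eta^2+\eps^{1+\delta}).
\end{split}
\label{flux}
\end{equation}
Here $f_I=-2i\xi_b^2(2\zeta_kb_0'+\zeta_k'b_0)$ and
$f_S=-\xi_b^2[4(\zeta_kb_0')'+\zeta_k''b_0]$. Each such $f$ is supported in the
window, with $f=O(\eps^{1/2})$ and, by Eq.~\eqref{rough},
$\partial_tf=O(\eps)$.

The terms linear in $w_b$ cannot be dropped on the basis of their size.
However, the minority field has a gap, and we can show that they are almost
time derivatives. Let $\mathcal L=-\xi_b^2\partial_x^2+r-1$. The decaying
solution of $\mathcal L\Gamma_0=f$ on the line, and its derivative, are
$O(\eps^{1/2}e^{-|x-Y_k|/\lambda_k})$. Cut $\Gamma_0$ off smoothly, over unit
intervals at $|x-Y_k|=\lambda_k\ell/4$, and call the result $\Gamma$. Then
\[
 \int|\Gamma|=O(\eps^{1/2}),\qquad \int|\partial_t\Gamma|=O(\eps),\qquad
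 \int|\mathcal L\Gamma-f|=O(\eps^{3/4}).
\]
On the support of $\Gamma$ we have $Q-v=O(\eps^{1/4})$ and
$\partial_tQ_b=O(\eps^{3/4})$. There Eqs.~\eqref{nls}, \eqref{residual} and
\eqref{boot} give
\begin{align*}
 i\rho_b\partial_tw_b
 &=\mathcal Lw_b+[V_b(u)-r+1]w_b+[V_b(u)-V_b(Q)]Q_b+\cF_b(Q)
   -i\rho_b\partial_tQ_b\\
 &=\mathcal Lw_b+O(\eps^{3/4}).
\end{align*}
Consequently $\mathcal C=-\rho_b\im\int\bar\Gamma w_b$ satisfies
\begin{equation}
 \mathcal C=O(\eps),\qquad
 \dot{\mathcal C}=\re\int\bar fw_b+O(\eps^{5/4}).
 \label{corrector}
\end{equation}

Subtract from $N_j/\rho_j-c_j$ and $\Phi_j$ the multiples of these correctors
that cancel the linear terms, and call the new variables $\hat z$. Write
Eq.~\eqref{lattice} as $\dot z=\mathcal V(z)$. In the region considered,
$\mathcal V$, $\nabla\mathcal V$ and $\nabla H$ are all $O(\eps)$. Equations
\eqref{close}--\eqref{corrector} then say that
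\begin{equation}
 \hat z=z+O(\ell\eps^{1/2}),\qquad
 \frac{d\hat z}{dt}=\mathcal V(\hat z)+O(\eta^2+\eps^{1+\delta}).
 \label{approx}
\end{equation}

It remains to bound $\eta$. Expanding the energy about $Q^0$ gives
$\cE(u)=n\sigma+H(z^*(0))+O(\eps^{1+\delta})$. At $t=0$ the parameters
\eqref{param} differ from those of $Q^0$ by $O(\eps^{(1+\delta)/2})$, so
$\|w(0)\|\le C\ell^{1/2}\eps^{(1+\delta)/2}$. Since
$\nabla H\cdot\mathcal V=0$, Eq.~\eqref{approx} gives
$|dH(\hat z)/dt|\le C\eps(\eta^2+\eps^{1+\delta})$. Energy conservation and
Eq.~\eqref{coercive} now yield
\[
 \eta^2+\ell^{-2}\|w\|^2\le C\eps^{1+\delta}
 +C\eps\int_0^t(\eta^2+\eps^{1+\delta})\,dt' .
\]
By Gronwall's inequality the left side is at most
$C\eps^{1+\delta}e^{C\eps t}$. Inserting this in Eq.~\eqref{approx} and using
Gronwall's inequality again gives $|z-z^*|\le C\eps^\delta e^{C\eps t}$, with a
larger $C$.

Choose $c=\delta/(2C)$. For $t\le c\ell/\eps$ we then have
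$\|w\|^2\le C\ell^2\eps^{1+\delta/2}\ll\eps$ and
$|z-z^*|\le C\eps^{\delta/2}$. Thus Eq.~\eqref{boot} and the assumed bounds on
$E_j$ hold with room to spare for as long as they hold at all. They hold at
$t=0$, and so by continuity they hold up to $T$. This proves Theorem 1.

\section{Stage II: Growth and Return of Domains}

We first consider a regular array, with $\phi_j=0$ and with $E_j=\bar E_1$ for
odd $j$ and $E_j=\bar E_2$ for even $j$. It is a fixed point of
Eq.~\eqref{lattice}. Put $E_j=\bar E_je^{y_j}$, linearize, and eliminate the
phases:
\[
 \ddot y_j=-\frac{\bar E_1\bar E_2}{\hbar^2\nu_j^2}
 \left(y_{j+2}-2y_j+y_{j-2}\right).
\]
A mode $y_j\propto e^{ikj}$ on the domains of species $s$, with $k$ a multiple
of $2\pi/n$, grows at the rate
\begin{equation}
 \gamma_s(k)=\frac{2\sqrt{\bar E_1\bar E_2}}{\hbar\nu_s}\,|\sin k| .
 \label{rate}
\end{equation}
Equal pressures imply $\nu_1^2/\nu_2^2=m_1\rho_1/(m_2\rho_2)$. Let species 1 be
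the one of lower mass density, and let $n$ be divisible by 4. The fastest mode
is then $k=\pi/2$, which doubles the period of the pattern. Its time scale is
\begin{equation}
 t_{II}=\frac{\hbar\rho_1\Lambda_2}{2\sqrt{K_1K_2}}\,
 \exp\left(\frac{d_1}{2\Lambda_2}+\frac{d_2}{2\Lambda_1}\right).
 \label{tII}
\end{equation}

This mode can be followed to any amplitude. Take a pattern of period four with
$E_{1,3}=\bar E_1e^{\pm y}$, $E_{2,4}=\bar E_2$, $\phi_{1,3}=0$ and
$\phi_{2,4}=\pm\phi$. Equation \eqref{lattice} reduces exactly to
\begin{equation}
 \hbar\nu_1\dot y=2\bar E_2\sin\phi,\qquad
 \hbar\nu_1\dot\phi=2\bar E_1\sinh y .
 \label{pendulum}
\end{equation}
These equations replace the pendulum for the $1\,2\,1\,2$ arrangement. They
conserve $\bar E_1\cosh y+\bar E_2\cos\phi$, so $y$ is bounded on every orbit.
Small oscillations, of angular frequency $1/t_{II}$, occur about $\phi=\pi$.
The orbit that leaves $y=\phi=0$ is, as substitution confirms,
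\begin{equation}
 \tanh\frac y2=\sqrt{\frac{\bar E_2}{\bar E_1+\bar E_2}}\;
 {\rm sech}\,\frac{t-t_0}{t_{II}},\qquad
 \cot\frac\phi2=-\sqrt{\frac{\bar E_1+\bar E_2}{\bar E_1}}\;
 \sinh\frac{t-t_0}{t_{II}} .
 \label{orbit}
\end{equation}
Every second domain of species 1 shrinks by
$2\Lambda_2\,{\rm arsinh}\sqrt{\bar E_2/\bar E_1}$, which is $1.76\,\Lambda$
for a symmetric array. It then regains its width, while $\phi$ slips by $2\pi$.

Theorem 1 transfers this motion to Eq.~\eqref{gp}. Keep $\bar E_s/\eps$ fixed
and take $t_0=c'\ell\,t_{II}$, with $c'$ so small that $2t_0\le c\ell/\eps$.
The initial distortion of $z$ is then $O(\eps^{c'})$. It reaches the above
amplitude at $t_0$, up to $O(\eps^{\delta/2})$, and falls to
$O(\eps^{c'}+\eps^{\delta/2})$ at $2t_0$, with phases taken modulo $2\pi$. Both
the instability and the return are thus properties of the full equations.

We turn to irregular chains, in the case of equal mass densities,
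$m_1\rho_1=m_2\rho_2$. This includes every symmetric mixture. Now
$\nu_1=\nu_2=\nu$. With $Z_j=E_je^{i\phi_j}/\eps$ and
$\tau=\eps t/(\hbar\nu)$, the two equations \eqref{lattice} combine into
\begin{equation}
 i\,\frac{dZ_j}{d\tau}=Z_j\,(Z_{j+1}-Z_{j-1}).
 \label{volterra}
\end{equation}
This is the integrable Volterra lattice \cite{kac}, with complex amplitudes and
imaginary time. We shall only need its simplest integrals: $\sum_jZ_j$, and the
products of the $Z_j$ over odd and over even $j$. For a chain both products are
positive, and they fix the total length occupied by each species. Let
$\mathcal M$ be the set on which they take given positive values and
$|\sum_jZ_j|\le\kappa$, for any fixed $\kappa$. Give it the uniform measure $m$
in the independent widths and phases, that is, in $\ln|Z_j|$ and $\arg Z_j$. In
the limit $\eps\to0$, a domain can close only if $R=\max_j|Z_j|$ diverges.

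\begin{theorem}
The measure of $\mathcal M$ is finite. For large $\Delta$, the initial data in
$\mathcal M$ for which $R$ reaches $e^\Delta$ during $0\le\tau\le\tau_1$ have
measure at most $C(1+\tau_1)\Delta^{n-3}e^{-\Delta}$. Almost every solution of
Eq.~\eqref{volterra} in $\mathcal M$ exists for all time, and returns
arbitrarily close to its initial value at arbitrarily late times.
\end{theorem}

To prove this, consider the part of $\mathcal M$ where $R_0\le R\le2R_0$, with
$R_0$ large. Suppose $|Z_j|=R$. Because the products are fixed, some other site
$k$ of the same parity has $|Z_k|\le C$, and all moduli lie between $cR_0^{-n}$
and $2R_0$. Use the products to eliminate $Z_k$ and one variable of the other
parity. This leaves $Z_j$ and $n-3$ further coordinates, and the latter fill a
volume $O(\ln^{n-3}R_0)$. When they are held fixed, the bounds on $Z_k$ and on
the sum confine $Z_j$ to a disk of radius $\kappa+C$. Its measure
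$d^2Z_j/|Z_j|^2$ is $O(R_0^{-2})$. Summing over $j$, $k$ and dyadic shells
gives
\begin{equation}
 \int_{\mathcal M,\ R\ge R_0}R\,dm\le CR_0^{-1}\ln^{n-3}R_0 .
 \label{tail}
\end{equation}
The part with $R\le R_0$ is compact, so $m(\mathcal M)<\infty$.

The rate of change of $\ln Z_j$ does not depend on $Z_j$, and the conserved
products are linear constraints on the $\ln Z_j$. Hence the flow preserves $m$
wherever it exists. Also $|d\ln R/d\tau|\le2R$. An orbit that climbs from $R_0$
to $eR_0$ therefore has $\int2R\,d\tau\ge1$, the integral being over times at
which $R\ge R_0$. Integrate this inequality over the initial data and use the
invariance of $m$. The orbits that make the climb before $\tau_1$ have measure
at most $2\tau_1$ times the integral \eqref{tail}. Adding the data that start
above $R_0$, and taking $R_0=e^{\Delta-1}$, proves the stated bound. A solution
can cease to exist only if $R\to\infty$. Letting $\Delta\to\infty$ shows that
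this happens on a set of measure zero, and the same argument applies backward
in time. The Poincar\'e recurrence theorem completes the proof. The argument is
in the spirit of those for the improbability of collisions in celestial
mechanics \cite{saari}.

The two theorems combine as follows. For almost any $Z(0)$, choose a return
time $\tau_1$, as late as we wish. The orbit up to $\tau_1$ is compact, so
Theorem 1 applies with some $M$. For all sufficiently small $\eps$, the
solutions of Eq.~\eqref{gp} covered by that theorem keep all $n$ domains until
$t=\hbar\nu\tau_1/\eps$. At that time their widths and phase differences are
back near the initial values.

\section{Discussions}

We first compare with the pendulum model of Ref.~\cite{aochui}. There the
Josephson energy is taken proportional to $e^{-2d/\Lambda}$, and the charging
energy is a positive constant due to compressibility. The result is a real
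plasma frequency proportional to $e^{-d/\Lambda}$. In a flat trap both
ingredients change. By Eq.~\eqref{energy}, the Josephson energy follows the
tunneling amplitude $e^{-d/\Lambda}$. Moreover, a domain that gains atoms moves
its walls instead of being compressed. The remaining charging energy is
$\rho_j^{-2}\partial^2H/\partial d_j^2=-E_j\cos\phi_j/\nu_j^2$. The product of
the two energies has the same exponent as in Ref.~\cite{aochui}, but for
in-phase domains it has the opposite sign.

For a symmetric mixture with equal widths, Eq.~\eqref{tII} becomes
\begin{equation}
 t_{II}=\frac{m\Lambda^2}{4\hbar A^2}\,e^{d/\Lambda}
 =\frac{e^{d/\Lambda}}{16A^2}\,t_I .
 \label{ratio}
\end{equation}
Here $m$ is the atomic mass, and $t_I=4m\Lambda^2/\hbar$ is the stage I time of
Ref.~\cite{aochui} for equal populations, with $\Lambda$ evaluated at the total
density. Near $r=1$ the leading-order profile is
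$F^2=(1+e^{-2x/\Lambda})^{-1}$, so that $A=1$ and
$E_j=4\sigma e^{-d_j/\Lambda}$. This provides an independent check. The exact
Landau-Lifshitz soliton energy, Eq.~(7) of Ref.~\cite{bresolin}, reduces for a
wide domain to $2\sigma-4\sigma e^{-d/\Lambda}\cos\phi$. If we insert the width
$d=\sqrt2\pi\Lambda$ selected in stage I, Eq.~\eqref{ratio} gives
$t_{II}\approx5t_I$. This last number is an extrapolation, since we have not
evaluated the constants in Theorem 1.

The results suggest an experiment on a prepared $1\,2\,1\,2$ pattern in a ring.
With like domains in phase, a small imbalance should grow and then reverse.
After a phase $\pi$ is imprinted on one domain, it should oscillate instead.

The limits of the analysis should be stated. It is one-dimensional and mean
field, with $n$ fixed and no external force on the walls. Outside the range
\eqref{regime} a majority tail can reach farther than the minority tail, and
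Eq.~\eqref{lattice} is not claimed there. Theorem 2 is proved only for equal
mass densities. Finally, the chain must be cold, with less energy in radiation
than in a junction. An isolated gas emerging from stage I carries much more
than this. Our results apply once that energy has been removed, or to patterns
prepared directly. They do not conflict with the coarsening seen after quenches
\cite{de,hofmann,fujimoto}, and they say nothing about times beyond those in
Theorem 1.

\section{Conclusion}

We have derived the dynamics of stage II for a cold one-dimensional chain of
domains from the coupled nonlinear Schr\"odinger equations, with a controlled
error. The Josephson mechanism proposed by Ao and Chui is confirmed, and their
estimate of its time scale is replaced by the asymptotically exact
Eq.~\eqref{tII}. Because the barriers are themselves mobile, an in-phase array
is unstable, but its fastest mode reverses before any domain closes. For equal
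mass densities almost every chain is recurrent. In this setting, tunneling
alone does not complete the phase segregation on the Josephson time scale.

\end{document}
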